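\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[in]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\op}{\mathcal}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\mathsf{t}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Homology of Stirling Complexes by Erasing a Leg}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ward's theorem that the homology of a Stirling complex
lies in a single degree and has rank a Stirling number of the first kind. The
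proof is one induction on the number of legs. It is self-contained and works over
the integers. We then recover the Stirling decomposition of commutative graph
homology in genus $1$ from an explicit chain map.
\end{abstract}

\maketitle

\section{Introduction}

This note computes, by elementary means, the homology of the complexes of
decorated trees $\op{S}_{n,k}$ which Ward \cite{Ward} named Stirling complexes.
We prove (Theorem \ref{main}) that
\begin{equation}\label{result}
H_i(\op{S}_{n,k})\cong
\begin{cases}
\Z^{|s_{n,k}|} & \text{if } i=n,\\
0 & \text{otherwise,}
\end{cases}
\end{equation}
where $|s_{n,k}|$ is the number of permutations of $n$ letters with $k$ cycles.
With rational coefficients and $k\geq 2$, this is the main theorem of that paper
\cite[Theorem 4.1]{Ward}.

The original proof filters a subcomplex by a statistic called reach in order to
show that it is acyclic. It then splits the quotient over set partitions and
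evaluates each summand using Koszul duality between the commutative and Lie
operads. The Stirling numbers come from the dimensions of the Lie operad. Our
proof uses neither that filtration nor any operad theory. It follows the usual
proof of the recurrence
\[
|s_{n,k}|=|s_{n-1,k-1}|+(n-1)\,|s_{n-1,k}|.
\]
We sort the trees into four kinds according to the position of the leg labeled
$n$. Two kinds cancel each other. Erasing the leg turns the other two into one
copy of $\op{S}_{n-1,k-1}$ and $n-1$ copies of $\op{S}_{n-1,k}$.

The interest of these complexes comes from graph homology. Chan, Galatius and
Payne \cite[Theorem 1.2]{CGP} showed that commutative graph homology in genus $1$
with $n+1\geq 3$ markings has rank $n!/2$. Ward \cite[Corollary 5.5]{Ward} showed
that it is, equivariantly, the sum of the homologies of the $\op{S}_{n,k}$ for
even $k>0$. His deduction passes through Lie graph homology and a spectral
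sequence from \cite{WardMP}. We give a direct one (Corollary \ref{gccor}), which
needs only Equation \ref{result} and the homology of a torus.

The subject has developed since. Fedah and Ward \cite{FW} identify the homology of
a quasi-isomorphic family of complexes with the Whitehouse modules. Carter and
Ward \cite{CW} view Stirling complexes as bar constructions of modules over the
category of finite sets, and connect them to the work of Gadish and Hainaut
\cite{GH} on configuration spaces. These papers carry information about
characters which we do not attempt to recover.

Several of the ideas below have precedents. Induction on the last leaf is a
familiar way to study the space of undecorated trees, which is a wedge of spheres
\cite{RW}. The closest earlier argument I know is Readdy's discrete Morse theory
proof of that fact \cite{Readdy}, and our cancellation is a version of it for
decorated trees. Dropping stability at the distinguished vertex is mentioned as a
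possibility in \cite{Ward} and is the convention in \cite{FW,CW}. Adjoining an
alternating leg is the stabilization map of \cite{FW}, and Equation \ref{wedge} is
a concrete form of the description in \cite{CW}. The contribution here is to show
that these elementary operations suffice for the entire computation.

Section \ref{numbersec} recalls the recurrence, and Section \ref{complexsec}
defines the complexes. The proof is in Section \ref{homologysec}. Section
\ref{ghsec} contains the application and is not needed for the main theorem.

\subsection*{Conventions}
Coefficients are integers, except in Section \ref{ghsec}, where they are
rational. The symbol $\Sigma$ raises degrees by one and leaves the differential
unchanged. For a finite set $X$, we let $\det(X)$ be the top exterior power of
$\Z^X$, so that $\det(\emptyset)=\Z$. We regard $S_{n+1}$ as the group of
permutations of $\{0,\dots,n\}$.

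\section{Stirling Numbers}\label{numbersec}

For $n\geq 0$ and $k\in\Z$, the unsigned Stirling number $|s_{n,k}|$ counts the
permutations of $\{1,\dots,n\}$ with exactly $k$ cycles, fixed points included.
Thus $|s_{0,0}|=1$ and $|s_{0,k}|=0$ for $k\neq 0$.

\begin{lemma}\label{recurrence}
For $n\geq 1$ we have $|s_{n,k}|=|s_{n-1,k-1}|+(n-1)\,|s_{n-1,k}|$.
\end{lemma}

\begin{proof}
Either $n$ is a fixed point, or it has been inserted into a cycle of a permutation
of $\{1,\dots,n-1\}$, directly after one of these $n-1$ letters.
\end{proof}

\section{Stirling Complexes}\label{complexsec}

We recall Ward's definition, extended to allow $k=0$ and $k=1$.

\subsection{Decorated Trees}

For $n\geq 0$, an \emph{$n$-tree} is a finite tree with $n+1$ legs attached to its
vertices, labeled $0,\dots,n$. Legs do not count as edges. A \emph{flag} is a leg
or one half of an edge. The leg $0$ is the \emph{root}, and we picture it at the
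bottom. At each vertex, the flag leading toward the root is the \emph{output} and
the remaining flags are \emph{inputs}.

\begin{definition}
A \emph{pointed $n$-tree} is an $n$-tree with a \emph{distinguished} vertex $v$,
such that every other vertex has at least two inputs. These other vertices are
called \emph{neutral}. A \emph{Stirling tree of type $(n,k)$} is a pointed
$n$-tree together with a set $A$ of $k$ inputs of $v$, called \emph{alternating}.
\end{definition}

If $k\geq 2$, then $v$ also has at least two inputs, and these are exactly the
Stirling trees of \cite{Ward}. A path leading away from $v$ can always be
continued until it ends in a leg. In particular, a pointed tree has no
non-trivial automorphisms fixing $v$ and the legs. We identify isomorphic trees.

\subsection{The underlying spaces}

Write $E(\tr)$ for the set of edges of $\tr$, and put
\[
\op{S}_{n,k}=\bigoplus_{(\tr,v,A)}\det(E(\tr))\otimes\det(A),
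\]
summed over Stirling trees of type $(n,k)$. A tree has degree $|E(\tr)|+k$. Each
tree determines a basis element up to sign, which we denote by the same letter.
We set $\op{S}_{n,-1}=0$.

A second description makes the formal properties of $\op{S}_{n,k}$ evident. Let
$L$ be the abelian group with generators $x_0,\dots,x_n$ and the single relation
$\sum_j x_j=0$. For a flag $f$ at the distinguished vertex $v$ of a pointed tree
$\tr$, let $y_f\in L$ be the sum of the $x_j$ over the legs $j$ reached from $v$
through $f$. These sets of legs are non-empty and partition $\{0,\dots,n\}$. Hence
$\sum_f y_f=0$, and the $y_a$, for $a$ an input of $v$, are a basis of a subgroup
$W_\tr\subset L$. Replacing each alternating flag $a$ by $y_a$ gives
\begin{equation}\label{wedge}
\op{S}_{n,k}=\bigoplus_{\text{pointed $n$-trees }\tr}
\det(E(\tr))\otimes\Lambda^kW_\tr .
\end{equation}

\subsection{The symmetric group action}

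The group $S_{n+1}$ acts on Equation \ref{wedge} by permuting the leg labels and
the $x_j$. If a permutation carries an alternating flag to the output $z$ of $v$,
the substitution $y_z=-\sum_{f\neq z}y_f$ rewrites the result in our basis. This
is the action defined in \cite[Section 3.3]{Ward}. We use it only in Section
\ref{ghsec}.

\subsection{The differential}

The differential is $d=\sum_{e\in E(\tr)}d_e$. The map $d_e$ contracts the edge
$e$ and deletes it from the last position in the wedge product of edges. The
merged vertex is distinguished if either endpoint of $e$ was. If $e$ contains no
alternating flag, then $A$ is unchanged. If $e$ contains $a\in A$, then $d_e$ is a
sum with one term for each input $b$ of the upper endpoint of $e$, in which $b$
takes the place of $a$ in $\det(A)$.

\begin{lemma}\label{dsquared}
We have $d^2=0$, and $d$ commutes with the action of $S_{n+1}$.
\end{lemma}

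\begin{proof}
The rule for replacing $a$ is the identity $y_a=\sum_b y_b$ in $L$. So in terms of
Equation \ref{wedge}, $d_e$ deletes $e$ from the first factor and applies the
inclusion $W_\tr\subset W_{\tr/e}$ to the second. This description does not refer
to the root, so $d$ is equivariant. Deletions of two edges anticommute and the
inclusions commute, so $d^2=0$.
\end{proof}

For $k\geq 2$, the complex $\op{S}_{n,k}\otimes\Q$ is the Stirling complex of
\cite{Ward}, with the same grading.

\section{Homology of Stirling Complexes}\label{homologysec}

\begin{theorem}\label{main}
For all $n,k\geq 0$, the group $H_n(\op{S}_{n,k})$ is free abelian of rank
$|s_{n,k}|$, and $H_i(\op{S}_{n,k})=0$ for $i\neq n$.
\end{theorem}

\begin{proof}
We induct on $n$. The only pointed $0$-tree is a single vertex with no inputs. So
$\op{S}_{0,0}=\Z$ in degree $0$, and $\op{S}_{0,k}=0$ for $k>0$.

Let $n\geq 1$. In a Stirling tree of type $(n,k)$, let $w$ be the vertex carrying
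the leg $n$. The tree is of exactly one of the following kinds (Figure
\ref{kinds}):
\begin{enumerate}
\item[(I)] the leg $n$ is alternating;
\item[(II)] the leg $n$ is not alternating, and $w$ is distinguished or has at
least three inputs;
\item[(III)] $w$ is neutral with just two inputs, the leg $n$ and half of an edge;
\item[(IV)] $w$ is neutral with just two inputs, the leg $n$ and another leg.
\end{enumerate}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.85,
  vx/.style={circle,fill,inner sep=1.6pt},
  dv/.style={circle,fill=red,inner sep=2pt}]
\begin{scope}
  \draw (0,-.7)--(0,0) (0,0)--(-.8,.9) (0,0)--(-.2,1.05);
  \draw[red,very thick] (0,0)--(.8,.9);
  \node[above] at (.8,.9) {$n$};
  \node[dv,label=right:{$w$}] at (0,0) {};
  \node at (0,-1.2) {(I)};
\end{scope}
\begin{scope}[xshift=3.6cm]
  \draw (0,-.7)--(0,0) (0,0)--(-.8,.9) (0,0)--(-.2,1.05) (0,0)--(.8,.9);
  \node[above] at (.8,.9) {$n$};
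  \node[vx,label=right:{$w=u$}] at (0,0) {};
  \node at (0,-1.2) {(II)};
\end{scope}
\begin{scope}[xshift=7.4cm]
  \draw (0,-.7)--(0,0) (0,0)--(-.6,.8) (0,0)--(.8,.9);
  \draw (-.6,.8)--(-1.1,1.5) (-.6,.8)--(-.3,1.55);
  \node[above] at (.8,.9) {$n$};
  \node[vx,label=right:{$w$}] at (0,0) {};
  \node[vx,label=left:{$u$}] at (-.6,.8) {};
  \node at (0,-1.2) {(III)};
\end{scope}
\begin{scope}[xshift=11cm]
  \draw (0,-.7)--(0,0) (0,0)--(-.8,.9) (0,0)--(.8,.9);
  \node[above] at (.8,.9) {$n$};
  \node[above] at (-.8,.9) {$j$};
  \node[vx,label=right:{$w$}] at (0,0) {};
  \node at (0,-1.2) {(IV)};
\end{scope}
\end{tikzpicture}
\caption{The four positions of the leg $n$. The vertex $u$ may be neutral or
distinguished.}
\label{kinds}
\end{figure}

Contracting an edge not adjacent to $w$ preserves the kind. Contracting an edge
adjacent to $w$ produces only kinds I and II, since the merged vertex is
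distinguished or has at least three inputs. An alternating leg always stays
alternating. We therefore have subcomplexes
\[
\op{A}\subset\op{B}\subset\op{S}_{n,k},
\]
where $\op{A}$ is spanned by kind I, and $\op{B}$ by kinds I, II and III.

\medskip
\noindent\textbf{Claim 1:} $\op{A}\cong\Sigma\op{S}_{n-1,k-1}$.

Erasing the leg $n$ is a bijection from trees of kind I to Stirling trees of type
$(n-1,k-1)$, since no stability is required at the distinguished vertex. It
commutes with every $d_e$ if we write the leg $n$ last in $\det(A)$.

\medskip
\noindent\textbf{Claim 2:}
$\op{S}_{n,k}/\op{B}\cong\bigoplus_{j=1}^{n-1}\Sigma\op{S}_{n-1,k}$.

A tree of kind IV arises from a unique Stirling tree of type $(n-1,k)$ and a
unique $j\in\{1,\dots,n-1\}$, by replacing the leg $j$ with an edge $e$ that leads
up to a neutral vertex carrying the legs $j$ and $n$. The lower flag of $e$ is
alternating exactly when the leg $j$ was. Write $e$ first in the wedge product of
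edges. Then $d_e$ lands in $\op{B}$, and the remaining terms of $d$ are those of
the smaller tree.

\medskip
\noindent\textbf{Claim 3:} $\op{B}/\op{A}$ is acyclic.

Let $\tr$ be a Stirling tree of type $(n-1,k)$ and let $u$ be any of its vertices.
Form $\tr_u$ by attaching a non-alternating leg $n$ at $u$. Form $\tr^u$ by
inserting a neutral vertex $w$ on the edge or root leg directly below $u$, and
attaching the leg $n$ at $w$. In both cases the alternating flags are those of
$\tr$. We recover $(\tr,u)$ by erasing the leg $n$ and, in the second case,
smoothing out $w$. So the $\tr_u$ list the trees of kind II once each, and the
$\tr^u$ list those of kind III once each.

As a group, $\op{B}/\op{A}=P\oplus Q$, where $P$ is spanned by the $\tr_u$ and $Q$
by the $\tr^u$. Let $\delta\colon Q\to P$ be the corresponding component of $d$.
Only edges adjacent to $w$ contribute to $\delta(\tr^u)$. Contracting the edge
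above $w$ gives $\pm\tr_u$. If $\tr$ has a vertex $u'$ directly below $u$, there
is also an edge below $w$, and contracting it gives $\pm\tr_{u'}$. (If that edge
contains an alternating flag there is one more term, in which the leg $n$ is
alternating. This term lies in $\op{A}$.) Thus
\[
\delta(\tr^u)=\pm\,\tr_u\pm\tr_{u'},
\]
with the second term omitted when $u$ carries the root. Order the vertices of each
$\tr$ by distance from the root. The matrix of $\delta$ is then triangular with
diagonal entries $\pm1$, so $\delta$ is bijective.

Now take a cycle in $P\oplus Q$. Since $\delta$ is surjective, subtracting a
boundary leaves a cycle $q\in Q$. The $P$-component of $dq=0$ is $\delta q=0$, so
$q=0$. This proves Claim 3.

\medskip
By Claims 1 and 3, $H_*(\op{B})\cong H_{*-1}(\op{S}_{n-1,k-1})$. By Claim 2 and
the induction hypothesis, both $\op{B}$ and $\op{S}_{n,k}/\op{B}$ then have
homology only in degree $n$. The long exact sequence of the pair shows that the
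same holds for $\op{S}_{n,k}$, and it reduces to
\[
0\to H_{n-1}(\op{S}_{n-1,k-1})\to H_n(\op{S}_{n,k})\to
H_{n-1}(\op{S}_{n-1,k})^{\oplus(n-1)}\to 0 .
\]
The outer groups are free of ranks $|s_{n-1,k-1}|$ and $(n-1)\,|s_{n-1,k}|$. By
Lemma \ref{recurrence}, the middle group is free of rank $|s_{n,k}|$.
\end{proof}

\begin{remark}
For example, there are nine Stirling trees of type $(3,2)$. Five are of kind I and
span $\Sigma\op{S}_{2,1}$, which contributes rank $1$. There is one each of kinds
II and III, and these cancel. The last two are of kind IV, and each spans a copy
of $\Sigma\op{S}_{2,2}$. The total rank is $3=|s_{3,2}|$.
\end{remark}

\section{Application to Commutative Graph Homology}\label{ghsec}

From now on all complexes are tensored with $\Q$, and $n\geq 1$. We compare the
genus $1$ graph complex with the Stirling complexes by collapsing the cycle of a
graph to a distinguished vertex. The idea of sending an odd polygon to an
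alternating class comes from Ward's higher operations on Lie graph homology
\cite[Section 3]{WardWheels}. The torus of points on a circle, used in Lemma
\ref{polygon}, appears in Kozlov's work on tropical curves of genus $1$
\cite{Kozlov} and underlies the rank one computation in \cite{CHKV}.

\subsection{The graph complex}

Let $\op{G}_{n+1}$ denote the complex called
$\mathsf{FT}(\overline{\mathsf{Com}})(1,n+1)$ in \cite{Ward}. It is spanned by
connected graphs with legs $0,\dots,n$ of two sorts:
\begin{itemize}
\item trees with one vertex of genus $1$, all other vertices having valence at
least $3$;
\item graphs with exactly one cycle, all vertices having genus $0$ and valence at
least $3$.
\end{itemize}
Each isomorphism class $\gamma$ contributes the coinvariants
$\det(E(\gamma))_{\operatorname{Aut}(\gamma)}$ in degree $|E(\gamma)|$, where
automorphisms fix the legs. The differential is the sum of the edge contractions,
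with the same sign rule as before. Contracting a loop creates a vertex of genus
$1$.

Graphs of the first sort are just pointed $n$-trees, and they span a subcomplex
$\op{S}_{n,0}$. It is acyclic by Theorem \ref{main}, because $|s_{n,0}|=0$. So
$\op{G}_{n+1}$ has the same homology as
$\overline{\op{G}}_{n+1}=\op{G}_{n+1}/\op{S}_{n,0}$, which is spanned by the
graphs with a cycle.

\subsection{Polygons}

Let $F$ be a non-empty finite set, and let $W$ be the abelian group generated by
symbols $y_f$, for $f\in F$, with the single relation $\sum_f y_f=0$. An
\emph{$F$-polygon} is a cycle of length $k+1\geq 1$ with legs labeled bijectively
by $F$, at least one at each vertex. Let $\op{P}(F)$ be the complex spanned by
$F$-polygons, with the orientations and differential above, except that a loop
contracts to zero. We place polygons of length $k+1$ in degree $k$.

Given a starting vertex and a direction, list the vertices as $v_0,\dots,v_k$ and
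the edges as $e_0,\dots,e_k$, with $e_i$ running from $v_i$ to the next vertex.
Let $z_i\in W$ be the sum of the $y_f$ over the legs $f$ at $v_i$.

\begin{lemma}\label{polygon}
The formula
\[
\varphi(e_0\wedge\dots\wedge e_k)=
\begin{cases}
\frac{1}{k!}\,z_1\wedge\dots\wedge z_k & \text{if $k$ is even,}\\
0 & \text{if $k$ is odd}
\end{cases}
\]
defines a quasi-isomorphism from $\op{P}(F)$ to
$\bigoplus_{k\text{ even}}\Lambda^kW\otimes\Q$ with zero differential. The map
does not depend on the choices of starting vertex and direction.
\end{lemma}

\begin{proof}
The torus $T=(W\otimes\R)/W$ is the space of maps $F\to\R/\Z$ modulo rotation.
Such a map makes the circle into a directed $F$-polygon with edge lengths
$\ell_0,\dots,\ell_k$ summing to $1$. This decomposes $T$ into cells, one for each
directed polygon. The cell is parametrized by the simplex with barycentric
coordinates $\ell_i$, through the affine map
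\[
(\ell_0,\dots,\ell_k)\mapsto\sum_{i=1}^k(\ell_0+\dots+\ell_{i-1})\,z_i .
\]
An order of the edges orients the cell, and the face $\ell_i=0$ corresponds to
contracting $e_i$. The involution $-1$ of $T$ reverses the direction of the
polygon and keeps the length of each edge. Hence $\op{P}(F)$ is the complex of
coinvariants of this involution on the cellular chains $C_*(T)$, up to a sign in
the differential which depends only on the degree.

Integration of constant $k$-forms defines a map
$C_k(T)\to\Lambda^kW\otimes\R$. Consecutive vertices of the affine simplex above
differ by $-z_1,\dots,-z_k$, so this map sends the cell to the rational element
$\frac{(-1)^k}{k!}z_1\wedge\dots\wedge z_k$. Constant forms are closed, and each de
Rham class of a torus has a unique constant representative. By the theorems of
Stokes and de Rham, the map therefore kills boundaries and induces
$H_k(T;\Q)\cong\Lambda^kW\otimes\Q$. It commutes with the involution, which acts
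on $\Lambda^kW$ by $(-1)^k$. Taking coinvariants is exact over $\Q$, and it yields
$\varphi$.
\end{proof}

\subsection{The Stirling decomposition}

\begin{proposition}\label{comparison}
There is an $S_{n+1}$-equivariant quasi-isomorphism
\[
\Phi\colon\overline{\op{G}}_{n+1}\longrightarrow
\bigoplus_{k\geq 0\text{ even}}\Sigma\op{S}_{n,k}.
\]
\end{proposition}

\begin{proof}
Collapsing the cycle of a graph gives a pointed $n$-tree $\tr$. The graph is
equivalent to the data of $\tr$ together with an $F_\tr$-polygon, where $F_\tr$ is
the set of flags at the distinguished vertex. Writing the edges of the cycle
first, we get an identification of vector spaces
\[
\overline{\op{G}}_{n+1}=\bigoplus_\tr\op{P}(F_\tr)\otimes\det(E(\tr)).
\]
The group $W$ associated to $F_\tr$ is $W_\tr$. So, using Equation \ref{wedge}, we
may define $\Phi(p\otimes\omega)=\omega\otimes\varphi(p)$. A graph with $k+1$
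edges on its cycle has degree $|E(\tr)|+k+1$, so $\Phi$ preserves degrees.

As an element of $L$, the vector $z_i$ is the sum of the $x_j$ over the legs $j$
whose nearest vertex on the cycle is $v_i$. It follows that $\Phi$ is equivariant.
It also follows that contracting an edge $e$ off the cycle does not change any
$z_i$. By the description of $d_e$ in the proof of Lemma \ref{dsquared}, $\Phi$
then commutes with this contraction. The sum of the contractions of edges on the
cycle is $\pm$ the differential of $\op{P}(F_\tr)$, which $\varphi$ kills. Thus
$\Phi$ is a chain map.

Both sides have a finite filtration by the number of edges of $\tr$. On the
successive quotients, $\Phi$ is a direct sum of the quasi-isomorphisms of Lemma
\ref{polygon}. By the five lemma, $\Phi$ is a quasi-isomorphism.
\end{proof}

\begin{corollary}[{\cite[Corollary 5.5]{Ward}}]\label{gccor}
There is an isomorphism of $S_{n+1}$-modules
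\[
H_{*+1}(\op{G}_{n+1})\cong\bigoplus_{i=1}^{\lfloor n/2\rfloor}H_*(\op{S}_{n,2i}).
\]
For $n\geq 2$, the homology of $\op{G}_{n+1}$ lies in degree $n+1$ and has
dimension $n!/2$.
\end{corollary}

\begin{proof}
Combine Proposition \ref{comparison} with Theorem \ref{main}, by which the
summands with $k=0$ or $k>n$ have no homology. The total dimension is the number
of permutations of $n$ letters with an even number of cycles. For $n\geq 2$ this
is $n!/2$, since multiplying by a transposition changes the number of cycles by
one.
\end{proof}

\end{document}
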